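\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{{\mathsf T}}
\newcommand{\mK}{{\mathsf K}}
\newcommand{\cl}{{\mathrm{cl}}}
\newcommand{\bT}{\mathbf T}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf On the Absence of Spurious Stationary Points in $\mathcal H_\infty$
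Output-Feedback Policy Search for Almost Every Plant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search methods for $\mathcal H_\infty$ synthesis stop at Clarke stationary
points of a nonsmooth and nonconvex cost. Under output feedback, the known
guarantee of global optimality requires a non-degenerate Lyapunov certificate, a
property that depends on the plant and that the search does not control. We remove
this requirement for almost every four-block plant. In the standard weighted problem
we remove it for every system with independent actuators and almost every choice of
weights. With one control input and one measurement, every local minimum of the
full-order problem is global. With one control input and any number of measurements,
every stationary point in the transfer function coefficients is global. For arbitrary
dimensions we give an explicit regularizer, independent of the plant and free of bias,
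under which every stationary point is globally optimal. The proof does not use convex
lifting. It shows that a suboptimal stationary point would have more than one
worst-case covariance, which Sard's theorem rules out for almost every plant.
\end{abstract}

\section{Introduction}

Direct policy search designs a controller by running a local method on its
parameters. Its theory has grown quickly since policy gradient was shown to solve the
linear quadratic regulator globally \cite{fazel}; see \cite{survey} for an overview. In
robust control the approach is older. Nonsmooth methods for $\mathcal H_\infty$
synthesis \cite{apkarian,hifoo} are in wide use, and what they deliver is a Clarke
stationary point. For state feedback, Guo and Hu \cite{guo} proved that every such
point is globally optimal, and oracle complexity bounds are now available \cite{wang}.

Output feedback is less well understood. The sublevel sets of the cost have at most two
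components \cite{connectivity}. Tang and Zheng \cite{source} proved that a stationary
full-order controller is globally optimal if it is \emph{non-degenerate}, meaning that
its cost is certified by a positive definite Lyapunov matrix with an invertible
off-diagonal block. Zheng, Pai and Tang \cite{ecl} developed this into the framework
of extended convex lifting, and Soleymani and Jaillet \cite{soleymani} derived
algorithmic guarantees from the same lifting. Non-degeneracy is a joint property of the
plant and the policy, and nothing forces a search method to end at a policy that has
it. It was conjectured in \cite{source} that degenerate policies form a null set. Even
that would leave the main question open, since the stationary points could all lie in
this null set.

For linear quadratic Gaussian (LQG) control more is known. Minimal stationary points
are globally optimal \cite{lqg}, saddle points can be left by perturbing the hidden
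modes of the controller \cite{saddles}, and Zheng and Tang \cite{lqgnew} recently showed
that the full-order problem has no spurious local minima. The LQG cost is analytic. The
$\mathcal H_\infty$ cost, in contrast, can be attained at all frequencies at once.
There is then an infinite-dimensional family of worst-case spectra, and each
perturbation of a hidden mode may be blocked by a different one.

In this work we show that for almost every plant no assumption on certificates is
needed. A stationary point is globally optimal as soon as the controller satisfies a
rank condition that does not involve the plant (Theorem~\ref{thm:main}). The condition
allows non-minimal controllers, and it can be enforced without losing optimality. This
yields three landscape results for almost every plant with $n$ states.
\begin{itemize}
\item With one control input and one measurement, the problem posed in \cite{source}
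has no spurious local minimum (Theorem~\ref{thm:siso}).
\item With one control input, the cost has no spurious stationary point as a function
of the coefficients of an $n$th-order transfer function
(Corollary~\ref{cor:canonical}).
\item With any numbers of inputs and measurements, a larger controller and an explicit
regularizer give a problem with the same optimal value in which \emph{every} stationary
point is globally optimal (Theorem~\ref{thm:mimo}). This is an output-feedback
counterpart of the landscape theorem of \cite{guo}.
\end{itemize}
In the weighted problem of \cite{ecl}, an arbitrarily small random perturbation of the
weights is enough. The qualification ``almost every'' cannot be dropped.

Our argument represents a subgradient by worst-case signals, in the spirit of the dual
proof of the KYP lemma \cite{rantzer}. Global optimality then becomes a problem of
extending a partial isometry, as in operator-theoretic interpolation \cite{sarason,nagy}.
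That multipliers are generically unique is a known principle of semialgebraic
optimization \cite{bdls,dil}. The new step is a dimension count which shows that
uniqueness forces the required extension to exist.

Section~\ref{sec:prelim} formulates the problem. Section~\ref{sec:main} states the
results and proves the main theorem from four propositions, whose proofs are in
Section~\ref{sec:proofs}. Section~\ref{sec:example} exhibits an exceptional plant, and
Section~\ref{sec:conclusion} concludes.

\medskip\noindent\textit{Notations.} Let $a,b$ be vectors whose entries lie in a real
Hilbert space. Then $\spn(a)$ is the span of the entries of $a$, and $[a,b]$ is the
matrix with entries $\langle a_i,b_j\rangle$. For vectors of equal length,
$\langle a,b\rangle=\Tr[a,b]$. For a bilinear form $\Omega$, the matrix $\Omega(a,b)$
is defined in the same way. We write $\mathbf G^\sim(s)=\mathbf G(-s)^\tr$.

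\section{Preliminaries and Problem Formulation}\label{sec:prelim}

\subsection{Formulation of $\mathcal H_\infty$ Control}

The plant is
\begin{equation}\label{eq:plant}
\dot x=Ax+B_1w+B_2u,\qquad z=C_1x+D_{11}w+D_{12}u,\qquad y=C_2x+D_{21}w,
\end{equation}
where $x,u,y,w,z$ have dimensions $n,m,p,n_w,n_z$. A policy of order $q\ge0$ is
\[
\dot\xi=A_\mK\xi+B_\mK y,\qquad u=C_\mK\xi+D_\mK y,\qquad
\mK=\begin{bmatrix}D_\mK&C_\mK\\B_\mK&A_\mK\end{bmatrix}\in\R^{(m+q)\times(p+q)} .
\]
The closed loop has state $x_\cl=(x,\xi)$ and matrices
\[
\begin{bmatrix}A_\cl&B_\cl\\C_\cl&D_\cl\end{bmatrix}
=\begin{bmatrix}
A+B_2D_\mK C_2&B_2C_\mK&B_1+B_2D_\mK D_{21}\\
B_\mK C_2&A_\mK&B_\mK D_{21}\\
C_1+D_{12}D_\mK C_2&D_{12}C_\mK&D_{11}+D_{12}D_\mK D_{21}
\end{bmatrix}.
\]
Let $\cC_q$ be the open set of policies of order $q$ for which $A_\cl$ is Hurwitz. For
$\mK\in\cC_q$, let $\bT$ be the closed-loop transfer matrix from $w$ to $z$, and set
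\[
J(\mK)=\|\bT\|_\infty,\qquad J^\star=\inf_{q\ge0}\ \inf_{\mK\in\cC_q}J(\mK).
\]
A policy is \emph{globally optimal} if $J(\mK)=J^\star$. The infimum does not change if
$q$ is fixed at $n$ \cite{gahinet}.

We call the plant \emph{regular} if $D_{12}$ has full column rank, $D_{21}$ has full row
rank, and for every $s\in\mathbb C$ the matrices
\begin{equation}\label{eq:regular}
\begin{bmatrix}A-sI&B_2\\C_1&D_{12}\end{bmatrix},\qquad
\begin{bmatrix}A-sI&B_1\\C_2&D_{21}\end{bmatrix}
\end{equation}
have full column rank and full row rank, respectively. For a regular plant with
$\cC_n\neq\emptyset$, the value $J^\star$ is attained in $\cC_n$ (see the Appendix).

\subsection{Problem Statement: Families of Plants}

We consider two families of plants, each indexed by a parameter $\theta$.
\begin{itemize}
\item[(G)] \emph{General four-block plants.} The dimensions are fixed, with $n_z>m$ and
$n_w>p$. The parameter $\theta$ consists of all eight matrices in \eqref{eq:plant}.
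\item[(W)] \emph{Weighted problems} \cite{ecl}. A stabilizable and detectable triple
$(A,B_2,C_2)$ is fixed, with $B_2$ of full column rank. The parameter is a tuple
$\theta=(Q,R,W,V)$ of positive definite weights, and
\[
\dot x=Ax+W^{1/2}w_1+B_2u,\qquad y=C_2x+V^{1/2}w_2,\qquad z=(Q^{1/2}x,\,R^{1/2}u).
\]
\end{itemize}
A statement holds for a \emph{generic plant} if, in each of these families and for each
$q$, there is a nonzero polynomial in $\theta$ such that the statement holds for all
policies of order at most $q$ wherever the polynomial does not vanish. It then holds
for all orders at once outside a set of parameters of Lebesgue measure zero.

A generic plant is regular. In (W) every plant is. In (G), a rank drop in
\eqref{eq:regular} at a given $s$ has complex codimension at least two, so a drop at
some $s$ has codimension at least one.

Our question is whether, for a generic plant, the policy space can be chosen without
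knowledge of the plant so that stationarity alone implies global optimality.

\subsection{Clarke Subdifferential}

The cost is a maximum of smooth functions over a compact index set:
\begin{equation}\label{eq:max}
J(\mK)=\max\big\{\operatorname{Re}\,a^*\bT(j\omega)b:\ \omega\in[0,\infty],\ |a|=|b|=1\big\}.
\end{equation}

\begin{lemma}[{\cite[Sec.~2.8]{clarke}, \cite{apkarian}}]\label{lem:clarke}
The function $J$ is locally Lipschitz and subdifferentially regular on $\cC_q$. Its
Clarke subdifferential $\partial J(\mK)$ is the convex hull of the gradients of the
functions that attain the maximum in \eqref{eq:max}. The same holds for the restriction
of $J$ to an affine family of policies.
\end{lemma}

A policy is \emph{stationary} if $0\in\partial J(\mK)$. Local minima are stationary.
Each function in \eqref{eq:max} is invariant under changes of the controller
coordinates. Hence every subgradient is orthogonal to the similarity orbit of $\mK$.

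\begin{lemma}[{Bounded real lemma, \cite[Sec.~2.7.3]{boyd}}]\label{lem:brl}
If the closed loop is stable and minimal, and $\gamma=J(\mK)$, there is $P\succ0$ with
\[
\mathsf N:=\begin{bmatrix}
A_\cl^\tr P+PA_\cl+C_\cl^\tr C_\cl&PB_\cl+C_\cl^\tr D_\cl\\
B_\cl^\tr P+D_\cl^\tr C_\cl&D_\cl^\tr D_\cl-\gamma^2I\end{bmatrix}\preceq0 .
\]
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Main Technical Results}

For a policy of order $q$ define
\[
\mathsf R_k=\begin{bmatrix}B_\mK&A_\mK B_\mK&\cdots&A_\mK^{k-1}B_\mK\end{bmatrix},\qquad
\mathsf O_k=\begin{bmatrix}C_\mK^\tr&A_\mK^\tr C_\mK^\tr&\cdots&(A_\mK^\tr)^{k-1}C_\mK^\tr\end{bmatrix}^\tr .
\]
Let $r_c=\rank\mathsf R_q$ and $r_o=\rank\mathsf O_q$, and let $r$ be the McMillan
degree of the controller.

\begin{theorem}\label{thm:main}
For a generic plant, a stationary policy $\mK\in\cC_q$ is globally optimal if one of the
following conditions holds:
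\begin{itemize}
\item[(a)] $\rank\mathsf O_n=nm$ and $\rank\mathsf R_n=np$;
\item[(b)] $m=1$ and $\rank\mathsf O_n=n$, or $p=1$ and $\rank\mathsf R_n=n$;
\item[(c)] $m=p=1$ and $r_c+r_o-r\ge n$.
\end{itemize}
\end{theorem}

The plant enters these conditions only through its dimensions. None of them asks for a
minimal controller. This matters because optimal controllers often have degree less
than $n$ \cite{glover}. The first consequence concerns the unmodified problem.

\begin{theorem}\label{thm:siso}
Let $m=p=1$ and $q\ge n$. For a generic plant, every local minimum of $J$ on $\cC_q$ is
globally optimal.
\end{theorem}

For general $m$ and $p$, take $q\ge n(1+m+p)$. Let $M_c$ be the square matrix formed by
the first $np$ rows of $\mathsf R_n$, and let $M_o$ be the square matrix formed by the
last $nm$ columns of $\mathsf O_n$. On the open subset of $\cC_q$ where both are
invertible, define
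\begin{equation}\label{eq:reg}
F(\mK)=J(\mK)+\rho(\mK),\qquad
\rho(\mK)=\|M_c-M_c^{-\tr}\|_F^2+\|M_o-M_o^{-\tr}\|_F^2 .
\end{equation}

\begin{theorem}\label{thm:mimo}
Every policy in $\cC_n$ has a realization in $\cC_q$ with $\rho=0$. For a generic plant,
$\min F=J^\star$, and every Clarke stationary point of $F$ satisfies $\rho(\mK)=0$ and
$J(\mK)=J^\star$.
\end{theorem}

\begin{remark}
Regularization was used in \cite{umenberger} to keep a filter informative about the
state of the plant. The penalty \eqref{eq:reg} needs no information about the plant
beyond its dimensions. Like the balancing terms used in matrix factorization \cite{ge},
it vanishes at every stationary point, so it introduces no bias.
\end{remark}

With one control input, neither extra states nor a penalty is needed. Canonical
parameterizations were suggested for study, in the LQG setting, in \cite{lqg}.

\begin{corollary}\label{cor:canonical}
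Let $m=1$. Write the controller as $\nu(s)/d(s)$, where $d$ is monic of degree $n$ and
$\nu$ is a row of polynomials of degree at most $n$. Realize it in observer canonical
form, so that common factors are kept. For a generic plant, every Clarke stationary
point of $J$ as a function of the coefficients of $(\nu,d)$ is globally optimal.
\end{corollary}

By Theorem~\ref{thm:mimo} and Corollary~\ref{cor:canonical}, any method whose
accumulation points are stationary can accumulate in the domain only at global optima.
For $m=1$, a suitable initialization gives a similar guarantee for plain subgradient
flow in the original variables.

\begin{corollary}\label{cor:flow}
Let $m=1$, and put
$\mathsf B(\mK)=C_\mK^\tr C_\mK-B_\mK B_\mK^\tr+A_\mK^\tr A_\mK-A_\mK A_\mK^\tr$. Every
policy in $\cC_n$ has a realization in $\cC_n$ with $\mathsf B\succ0$. For a generic
plant, let $\mK(t)$, $t\ge0$, be a solution of $\dot\mK\in-\partial J(\mK)$ with
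$\mathsf B(\mK(0))\succ0$ that stays in a compact subset of $\cC_n$. Then
$J(\mK(t))\to J^\star$.
\end{corollary}

\subsection{Worst-Case Signals}\label{sec:signals}

Fix $\lambda>0$ and put $\zeta=(\lambda-s)/(\lambda+s)$. A \emph{signal space} is a real
Hilbert space $\cL$ with an orthogonal operator $S$. A real proper rational matrix
$\mathbf G$ without imaginary poles is a rational function of $\zeta$ without poles on
the unit circle. It acts on vectors with entries in $\cL$ by substituting $S$ for
$\zeta$. This action has norm at most $\sup_\omega\sigma_{\max}(\mathbf G(j\omega))$,
and its adjoint is the action of $\mathbf G^\sim$. The function $\zeta$ for any other
value of $\lambda$ also acts orthogonally, so we may change $\lambda$ freely. A
finite-dimensional signal space consists of sums of sinusoids at finitely many
frequencies in $[0,\infty]$.

We call $\dot a$ a \emph{derivative} of $a$ if
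\begin{equation}\label{eq:derivative}
S(\lambda a+\dot a)=\lambda a-\dot a .
\end{equation}
At a finite frequency this says $\dot a=j\omega a$, and at $\omega=\infty$ it says
$a=0$. The notion does not depend on $\lambda$, and it implies
$\langle a,\dot b\rangle+\langle\dot a,b\rangle=0$. If a matrix $X$ has no imaginary
eigenvalue, the equation $\dot a=Xa+f$ has the unique solution $a=(sI-X)^{-1}f$. A dot
on a state will denote the derivative given by its state equation.

Let $\mK\in\cC_q$ and $\gamma=J(\mK)>0$. A \emph{multiplier} of $\mK$ is a vector $w$
with entries in a finite-dimensional signal space $\cL$ such that $\|w\|=1$ and
$\bT^\sim\bT w=\gamma^2w$. It determines signals $x_\cl=(x,\xi)$ and $z$, and adjoint
signals $\hat x_\cl=(\hat x,\hat\xi)$, which satisfy
\begin{equation}\label{eq:signals}
\begin{aligned}
\dot x_\cl&=A_\cl x_\cl+B_\cl w,&z&=C_\cl x_\cl+D_\cl w,\\
-\dot{\hat x}_\cl&=A_\cl^\tr\hat x_\cl+C_\cl^\tr z,\qquad&
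\gamma^2w&=B_\cl^\tr\hat x_\cl+D_\cl^\tr z .
\end{aligned}
\end{equation}
Conversely, any solution of \eqref{eq:signals} with $\|w\|=1$ gives a multiplier. Note
that $\|z\|=\gamma$. Let $y,u$ be the corresponding measurement and input, and put
$\hat u=B_2^\tr\hat x+D_{12}^\tr z$. Then
$-\dot{\hat\xi}=A_\mK^\tr\hat\xi+C_\mK^\tr\hat u$.

Keeping $w$ and $z$ fixed, we have for every plant $\theta'$ and stabilizing policy
$\mK'$
\begin{equation}\label{eq:minorant}
L(\theta',\mK'):=\langle\bT_{\theta',\mK'}\,w,z\rangle\le\gamma J_{\theta'}(\mK'),
\end{equation}
with equality at $(\theta,\mK)$. Differentiating the resolvent at this point, with
$C_2$ and $D_{21}$ held fixed, gives
\begin{equation}\label{eq:variation}
\delta L=\Big\langle\delta\mK\begin{bmatrix}y\\\xi\end{bmatrix},
\begin{bmatrix}\hat u\\\hat\xi\end{bmatrix}\Big\rangle
+\langle\delta A\,x+\delta B_1w+\delta B_2u,\hat x\rangle
+\langle\delta C_1x+\delta D_{11}w+\delta D_{12}u,z\rangle .
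\end{equation}
Thus $\nabla_\mK L=0$ if and only if
\[
\cY_\mK:=\spn(y,\xi)\quad\text{is orthogonal to}\quad\cU_\mK:=\spn(\hat u,\hat\xi).
\]
We then call the multiplier \emph{stationary}.

A stationary policy has a stationary multiplier. Indeed, by Lemma~\ref{lem:clarke}, zero
is a convex combination, with weights $t_1,\dots,t_M$, of the gradients at maximizers
$(\omega_k,a_k,b_k)$ of \eqref{eq:max}. Take $\cL=\mathbb C^M$ with its real inner
product, $S=\diag(\zeta(j\omega_k))$, and $w=(\sqrt{t_k}\,b_k)_k$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We argue by contradiction. In this subsection and in
Sections~\ref{sec:p1}--\ref{sec:p4}, the plant is regular, $\mK$ is stationary with a
fixed stationary multiplier, and
\begin{equation}\label{eq:hyp}
\gamma=J(\mK)>J^\star .
\end{equation}

Let $\mK_0\in\cC_r$ be the controllable and observable part of $\mK$, with state matrix
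$A_0$. It has the same closed-loop transfer matrices, so it has the same multiplier and
the same signals $x,u,y,z,\hat x,\hat u$. \emph{From now on $\xi,\hat\xi,x_\cl,\hat
x_\cl$ and the closed-loop matrices refer to $\mK_0$.} Put $\cY=\spn(y,\xi)$ and
$\cU=\spn(\hat u,\hat\xi)$.

The hidden modes of $\mK$ are closed-loop modes, hence stable. In the Kalman
decomposition of $\mK$, the uncontrollable components of the state therefore vanish, and
so do the unobservable components of the adjoint state. This gives
\begin{equation}\label{eq:hidden}
\begin{aligned}
\cY_\mK&=\cY+\spn(g),&\dot g-A_gg&\ \text{ has entries in }\cY,\\
\cU_\mK&=\cU+\spn(h),\qquad&\dot h+A_h^\tr h&\ \text{ has entries in }\cU,
\end{aligned}
\end{equation}
where $A_g$ and $A_h$ are Hurwitz. In particular $\cY\perp\cU$.

\begin{proposition}\label{prop:structure}
There is $P\succ0$ with $\hat x_\cl=Px_\cl$ and $\dot{\hat x}_\cl=P\dot x_\cl$. Moreover
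$\spn(x_\cl)=\spn(x,\hat x)$, and
\[
\cE:=\spn(x_\cl,w)=\spn(\hat x_\cl,z)=\cY+\spn(x)=\cU+\spn(\hat x).
\]
\end{proposition}

So $\cY$ and $\cU$ have codimension at most $n$ in $\cE$. Define
\[
\cD=\spn(\lambda x_\cl+\dot x_\cl),\qquad\ell=\dim\cE-\dim\cD .
\]
Both $\cD$ and $S\cD=\spn(\lambda x_\cl-\dot x_\cl)$ lie in $\cE$. A spanning set of
$\cE$ still spans after a small perturbation within $\cE$. We may therefore fix
$\lambda$ so large that $\lambda I\pm A_0$ are invertible and
\begin{equation}\label{eq:span}
\cY+\cD=\cU+\cD=\cE .
\end{equation}

The next proposition is the sufficient condition for optimality, stated in
contrapositive form.

\begin{proposition}\label{prop:criterion}
There is no contraction $\Gamma$, on $\cE$ or on $\cL$, that agrees with $S$ on $\cD$
and satisfies $\Gamma^k\cY\perp\cU$ for all $k\ge0$.
\end{proposition}

The only use of genericity, beyond regularity, is the following statement.

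\begin{proposition}\label{prop:unique}
For a generic plant, the symmetric bilinear forms $\Omega$ on $\cE$ that satisfy
\begin{equation}\label{eq:forms}
\Omega(\cY,\cU)=0,\qquad\Omega(Sa,Sb)=\Omega(a,b)\quad(a,b\in\cD)
\end{equation}
are the multiples of the inner product.
\end{proposition}

The rank conditions enter through two definitions. A subspace of $\cL$ has \emph{depth}
$k$ if it equals $\cV+S\cV+\dots+S^k\cV$ for some subspace $\cV$. The \emph{saturation}
$\cX^*$ of a subspace $\cX\subseteq\cE$ is the smallest subspace that contains $\cX$
and satisfies $S(\cX^*\cap\cD)\subseteq\cX^*$. It lies in $\cE$.

\begin{proposition}\label{prop:depth}
Let $\cX$ be $\cY$ or $\cU$, and let $\cZ$ be a subspace of depth $k$.
\begin{enumerate}
\item If $\rank\mathsf R_i=ip$, then $\cY_\mK$ has depth $i$. If $\rank\mathsf O_i=im$,
then $\cU_\mK$ has depth $i$.
\item If $\dim\cZ\le k$, then $\cZ$ is $S$-invariant.
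\item If $\cZ\supseteq\cX$, then $\cZ+\cX^*$ has depth $k$.
\item If $k=n$ and $\cZ\perp\cX$, then $\cZ\perp\cX^*$.
\item If $\ell\ge1$ and $m=1$, then $\cU^*=\cU$. If $\ell\ge1$ and $p=1$, then
$\cY^*=\cY$.
\end{enumerate}
\end{proposition}

We now prove the theorem. The orthogonal complement of an $S$-invariant subspace of
$\cL$ is $S$-invariant. Hence Proposition~\ref{prop:criterion} with $\Gamma=S$ gives:
\begin{equation}\label{eq:noinv}
\text{no $S$-invariant subspace contains one of $\cY,\cU$ and is orthogonal to the other.}
\end{equation}
By Proposition~\ref{prop:depth}(2), if $\cY_\mK$ or $\cU_\mK$ has depth $k$, its
dimension is at least $k+1$. In case (c), Proposition~\ref{prop:depth}(1) therefore
gives
\begin{equation}\label{eq:casec}
\dim\cY_\mK+\dim\cU_\mK\ge r_c+r_o+2\ge n+r+2\ge\dim\cD+2 .
\end{equation}

\medskip\noindent\emph{Step 1: saturation.} We claim that
\begin{equation}\label{eq:orth}
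\ell\ge1\qquad\text{and}\qquad(\cY_\mK+\cY^*)\perp(\cU_\mK+\cU^*).
\end{equation}

In cases (a) and (b), one of $\cU_\mK$ and $\cY_\mK$ has depth $n$. Suppose it is
$\cU_\mK$, with $m=1$ in case (b); the other alternative is symmetric. By
Proposition~\ref{prop:depth}(4), $\cU_\mK\perp\cY^*$. If $\ell=0$, then $\cD=\cE$ and
$\cY^*$ is $S$-invariant, contrary to \eqref{eq:noinv}. So $\ell\ge1$. In case (b) we
have $\cU^*=\cU$, and \eqref{eq:orth} follows. In case (a), the space $\cY_\mK+\cY^*$
has depth $n$ by part (3) and is orthogonal to $\cU_\mK$. By part (4) it is also
orthogonal to $\cU^*$.

In case (c), suppose $\ell=0$. Then $\cE=\cD$ is $S$-invariant and contains the entries
of $w$. It therefore contains $\cY_\mK$ and $\cU_\mK$, contrary to \eqref{eq:casec}. So
$\ell\ge1$, and \eqref{eq:orth} follows from part (5).

\medskip\noindent\emph{Step 2: the dimension count.} Let $N,N_y,N_u$ be the dimensions
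of $\cE,\cY^*,\cU^*$. Put $\cD_y=\cY^*\cap\cD$ and $\cD_u=\cU^*\cap\cD$. By
\eqref{eq:span}, these have dimensions $N_y-\ell$ and $N_u-\ell$.

The symmetric forms on $\cE$ that vanish on $\cY^*\times\cU^*$ make up a space of
dimension $N(N+1)/2-N_yN_u$. For such a form $\Omega$, the form
$\Omega(S\cdot,S\cdot)-\Omega(\cdot,\cdot)$ on $\cD$ is symmetric and vanishes on
$\cD_y\times\cD_u$, because $S\cD_y\subseteq\cY^*$ and $S\cD_u\subseteq\cU^*$. Hence the
solutions of \eqref{eq:forms} form a space of dimension at least
\begin{align*}
&\Big[\tfrac{N(N+1)}2-N_yN_u\Big]
-\Big[\tfrac{(N-\ell)(N-\ell+1)}2-(N_y-\ell)(N_u-\ell)\Big]\\
&\qquad=\ell\,(N-N_y-N_u)+\frac{\ell(\ell+1)}2 .
\end{align*}
By Proposition~\ref{prop:unique} this number is at most one. Since $\ell\ge1$ and
$N\ge N_y+N_u$, we conclude that
\[
\ell=1,\qquad\cE=\cY^*\oplus\cU^* .
\]

\medskip\noindent\emph{Step 3: two angles.} Choose unit vectors $e_y,f_y,e_u,f_u$ that
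give orthogonal decompositions
\[
\cY^*=\cD_y\oplus\R e_y=S\cD_y\oplus\R f_y,\qquad
\cU^*=\cD_u\oplus\R e_u=S\cD_u\oplus\R f_u .
\]
Let $a$ be a unit vector with $\cD=\cD_y\oplus\cD_u\oplus\R a$ orthogonally. After
adjusting signs,
\[
a=\cos\alpha\,e_y+\sin\alpha\,e_u,\qquad Sa=\cos\beta\,f_y+\sin\beta\,f_u,
\qquad\alpha,\beta\in[0,\pi/2].
\]
We have $0<\alpha<\pi/2$, since $a$ lies in neither $\cD_y$ nor $\cD_u$.

Suppose $\beta\le\alpha$, and put $\tau=\tan\beta/\tan\alpha\in[0,1]$. Define $\Gamma$
on $\cE$ by $\Gamma=S$ on $\cD$ and
\[
\Gamma(-\sin\alpha\,e_y+\cos\alpha\,e_u)=\tau\,(-\sin\beta\,f_y+\cos\beta\,f_u).
\]
The two bracketed vectors are unit normals to $\cD$ and $S\cD$, so $\Gamma$ is a
contraction. The $f_u$-component of $\Gamma e_y$ is
$\cos\alpha\sin\beta-\tau\sin\alpha\cos\beta=0$. Thus $\Gamma\cY^*\subseteq\cY^*$, which
contradicts Proposition~\ref{prop:criterion}. Therefore $\beta>\alpha$.

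\medskip\noindent\emph{Step 4: the hidden modes.} Let $\eta$ and $S\eta$ both lie in
$\cY_\mK$. By \eqref{eq:orth} they are orthogonal to $e_u$ and $f_u$. The identity
$\langle\eta,a\rangle=\langle S\eta,Sa\rangle$ then reads
$\cos\alpha\,\langle\eta,e_y\rangle=\cos\beta\,\langle S\eta,f_y\rangle$. Hence
$|\langle\eta,e_y\rangle|\le|\langle S\eta,f_y\rangle|$. The projections of $\eta$ on
$\cD_y$ and of $S\eta$ on $S\cD_y$ have equal norms. Writing $\Pi$ for the projection of
$\cL$ on $(\cY^*)^\perp$, we obtain $\|\Pi\eta\|\ge\|\Pi S\eta\|$.

Apply this to $\eta=c^\tr(\lambda g+\dot g)$ for an arbitrary real vector $c$. By
\eqref{eq:hidden}, $\Pi\dot g=A_g\Pi g$. With $M=[\Pi g,\Pi g]\succeq0$ we get
\[
0\le\|\Pi\eta\|^2-\|\Pi S\eta\|^2=2\lambda\,c^\tr(A_gM+MA_g^\tr)\,c .
\]
Since $A_g$ is Hurwitz, $M=0$. Thus $\cY_\mK\subseteq\cY^*$.

If instead $\eta,S\eta\in\cU_\mK$, then
$\sin\alpha\,\langle\eta,e_u\rangle=\sin\beta\,\langle S\eta,f_u\rangle$. For the
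projection $\Pi$ on $(\cU^*)^\perp$, this gives the opposite inequality
$\|\Pi\eta\|\le\|\Pi S\eta\|$. Now $\Pi\dot h=-A_h^\tr\Pi h$, so $M=[\Pi h,\Pi h]$
satisfies $A_h^\tr M+MA_h\succeq0$, and again $M=0$. Thus $\cU_\mK\subseteq\cU^*$.

Consequently $\cY_\mK\subseteq\cE\cap\cU^\perp$ and $\cU_\mK\subseteq\cE\cap\cY^\perp$,
so both have dimension at most $n$. In cases (a) and (b), one of them has depth $n$ and
hence dimension at least $n+1$, a contradiction. In case (c), their dimensions add up to
at most $\dim\cE=\dim\cD+1$, contrary to \eqref{eq:casec}. So \eqref{eq:hyp} is
impossible, and the theorem is proved. \qed

\begin{remark}
If $\mK$ is minimal, then $\cY_\mK=\cY$ and $\cU_\mK=\cU$ lie in $\cE$ from the start,
and Proposition~\ref{prop:unique} is not needed. Thus for \emph{every} regular plant, a
minimal stationary policy with $\rank\mathsf O_n=nm$ or $\rank\mathsf R_n=np$ is
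globally optimal.
\end{remark}

\section{Technical Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:structure}}\label{sec:p1}

We first check that the closed loop of $\mK_0$ is minimal. Let $(x_0,\xi_0)$ satisfy the
eigenvector equation of $A_\cl$ and lie in the kernel of $C_\cl$. Let $u_0$ be the
corresponding control input. Then $(x_0,u_0)$ is in the kernel of the first matrix in
\eqref{eq:regular}, so $x_0=0$ and $u_0=0$. Observability of $\mK_0$ gives $\xi_0=0$.
Controllability follows in the same way from the second matrix.

Take $P$ and $\mathsf N$ from Lemma~\ref{lem:brl}. For $v=(x_\cl,w)$,
\[
\langle\mathsf Nv,v\rangle=2\langle Px_\cl,\dot x_\cl\rangle+\|z\|^2-\gamma^2\|w\|^2=0 .
\]
Since $\mathsf N\preceq0$, we have $\mathsf Nv=0$. The first block row of this equation
is $-P\dot x_\cl=A_\cl^\tr Px_\cl+C_\cl^\tr z$. By uniqueness of solutions,
$\hat x_\cl=Px_\cl$ and $\dot{\hat x}_\cl=P\dot x_\cl$. Together with
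\eqref{eq:signals}, this shows that $\cE=\spn(\hat x_\cl,z)$ and that $\cE$ contains
$\cY$ and $\cU$.

Next let $c\in\cL$ be orthogonal to $\spn(x,\hat x)$, and put $b=[\xi,c]\in\R^r$. From
$\hat x=P_{11}x+P_{12}\xi$ we get $P_{12}b=0$. Hence
$b^\tr\hat\xi=b^\tr P_{22}\xi$. This signal lies in $\cY\cap\cU=\{0\}$. Pairing it with
$c$ gives $b^\tr P_{22}b=0$, so $b=0$. Therefore $\spn(x_\cl)=\spn(x,\hat x)$.

Finally, let $0\ne c\in\cE$ be orthogonal to $\spn(x_\cl)$. Put $w_0=[w,c]\ne0$ and
$z_0=[z,c]$. By \eqref{eq:signals}, $z_0=D_\cl w_0$ and $D_\cl^\tr z_0=\gamma^2w_0$, so
$|z_0|=\gamma|w_0|$. If $c\perp\cY$, then $D_{21}w_0=0$, and every policy has
$\bT(\infty)w_0=D_{11}w_0=z_0$. If $c\perp\cU$, then $D_{12}^\tr z_0=0$, and every
policy has $\bT(\infty)^\tr z_0=D_{11}^\tr z_0=\gamma^2w_0$. In both cases every policy
costs at least $\gamma$, contrary to \eqref{eq:hyp}. Hence
$\cE=\cY+\spn(x_\cl)=\cU+\spn(\hat x_\cl)$. Since $\spn(\xi)\subseteq\cY$ and
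$\spn(\hat\xi)\subseteq\cU$, the proof is complete. \qed

\subsection{Proof of Proposition~\ref{prop:criterion}}

Suppose such a $\Gamma$ exists. By the Sz.-Nagy dilation theorem \cite{nagy}, there is
an orthogonal operator $\tilde S$ on a larger real Hilbert space such that the
compression of $\tilde S^k$ is $\Gamma^k$ for all $k\ge0$. Since $\Gamma$ preserves
norms on $\cD$, we have $\tilde S=S$ on $\cD$. So $\dot x_\cl$ and
$\dot{\hat x}_\cl=P\dot x_\cl$ are still derivatives of $x_\cl$ and $\hat x_\cl$ in the
new signal space, and \eqref{eq:signals} holds there. Moreover
$\tilde S^k\cY\perp\cU$ for all $k\ge0$.

Let $\mK'$ be any stabilizing policy, with closed-loop transfer matrix $\bT'$. By adding
decoupled stable states to $\mK_0$ or to $\mK'$, we may assume that they have the same
order. This only appends zeros to $\xi$ and $\hat\xi$. Put $\Delta=\mK'-\mK_0$, and add
an external signal $v$ to the controller output $(u,\dot\xi)$. In the loop closed by
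$\mK_0$, let $\mathbf G_1$ be the map from $v$ to $z$ and $\mathbf G_2$ the map from $w$
to $(y,\xi)$. In the loop closed by $\mK'$, let $\mathbf G'$ be the map from $v$ to
$(y,\xi)$. All three are stable, and the resolvent identity gives
\[
\bT'=\bT+\mathbf G_1\mathbf F\,\mathbf G_2,\qquad\mathbf F=\Delta+\Delta\mathbf G'\Delta .
\]
By \eqref{eq:signals}, $\mathbf G_2w=(y,\xi)$ and $\mathbf G_1^\sim z=(\hat u,\hat\xi)$.
The stable matrix $\mathbf F$ is an absolutely convergent power series in $\zeta$, so
$\langle\mathbf F\mathbf G_2w,\mathbf G_1^\sim z\rangle=0$. Therefore
\[
\gamma^2=\langle\bT w,z\rangle=\langle\bT'w,z\rangle\le\gamma J(\mK').
\]
As $\mK'$ was arbitrary, $J^\star\ge\gamma$, contrary to \eqref{eq:hyp}. \qed

\subsection{Proof of Proposition~\ref{prop:unique}}

\emph{The exceptional set.} Fix an order $r$. The stabilizing pairs $(\theta,\mK)$ of
this order form a semialgebraic set, and $J_\theta(\mK)$ is a semialgebraic function on
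it. This set can be partitioned into finitely many smooth semialgebraic manifolds on
each of which $J$ is smooth. By the semialgebraic Sard theorem, the critical values of
the projections of these manifolds to $\theta$ form a semialgebraic set of positive
codimension. Such a set lies in the zero set of a nonzero polynomial. These facts can be
found in \cite[Chaps.~2 and 9]{bcr}. We exclude this zero set for each $r\le q$.

The manifold that contains $(\theta,\mK_0)$ then projects submersively at that point.
So there is a smooth local section $\theta'\mapsto\mK(\theta')$ with $\mK(\theta)=\mK_0$
along which $\varphi(\theta')=J_{\theta'}(\mK(\theta'))$ is smooth. For any stationary
multiplier of $\mK_0$, the smooth function
$\gamma\varphi(\theta')-L(\theta',\mK(\theta'))$ has a minimum at $\theta$, by
\eqref{eq:minorant}. Since $\nabla_\mK L=0$, this gives
$\nabla_\theta L=\gamma\nabla\varphi(\theta)$. Thus
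\begin{equation}\label{eq:same}
\text{all stationary multipliers of $\mK_0$ have the same gradient $\nabla_\theta L$.}
\end{equation}

\emph{A second multiplier.} Let $\Omega$ satisfy \eqref{eq:forms}. After subtracting a
multiple of the inner product, we may assume $\Tr\Omega(w,w)=0$. We must show that
$\Omega=0$. For small $\epsilon\ne0$, the form
$\langle\cdot,\cdot\rangle+\epsilon\Omega$ is an inner product on $\cE$ in which
$S:\cD\to S\cD$ is an isometry. Extend this isometry to an orthogonal operator on the
finite-dimensional space $\cE$. In the resulting signal space, the relations
\eqref{eq:derivative} for $x_\cl$ and $\hat x_\cl$ still hold, and so do
\eqref{eq:signals}, $\|w\|=1$ and $\cY\perp\cU$. We have obtained another stationary
multiplier of $\mK_0$.

By \eqref{eq:same}, the terms of \eqref{eq:variation} that involve the plant vanish,
for all variations within the family, when the inner product is replaced by $\Omega$.
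Also, the second condition in \eqref{eq:forms} says that
\begin{equation}\label{eq:skew}
\Omega(\dot x_\cl,x_\cl)\quad\text{and}\quad\Omega(\dot{\hat x}_\cl,\hat x_\cl)
\quad\text{are skew-symmetric.}
\end{equation}

\emph{Family (G).} Here $\Omega$ vanishes on $\spn(\hat x,z)\times\spn(x,w,u)$. The
entries of $z$ lie in $\spn(x,w,u)$, so $\Omega(\hat x,z)=0$. By
Proposition~\ref{prop:structure}, $\cE=\spn(x,\hat x,w)$, and hence $\Omega(z,\cE)=0$.
Then \eqref{eq:signals} and \eqref{eq:skew} show that $M=\Omega(\hat x_\cl,\hat x_\cl)$
satisfies $A_\cl^\tr M+MA_\cl=0$. So $M=0$. Since $\cE=\spn(\hat x_\cl,z)$, we get
$\Omega=0$.

\emph{Family (W).} Here \eqref{eq:signals} gives $\gamma^2w_1=W^{1/2}\hat x$. Under
variations of $Q,R,W$, formula \eqref{eq:variation} becomes
\[
2\,\delta L=\Tr(\delta Q\,[x,x])+\Tr(\delta R\,[u,u])+\gamma^{-2}\Tr(\delta W\,[\hat x,\hat x]).
\]
Hence $\Omega(x,x)$, $\Omega(u,u)$ and $\Omega(\hat x,\hat x)$ vanish. Choose coordinates
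for $x$ and $\xi$ in which $P_{11}=I$ and $P_{22}=I$. Put $E=P_{12}$ and
$\Lambda=I-EE^\tr$, so that $0\prec\Lambda\preceq I$ and
\[
\hat\xi=E^\tr x+\xi,\qquad\hat x=x+E\xi=\Lambda x+E\hat\xi .
\]

Let $G=\Omega(x,\xi)E^\tr=\Omega(x,\hat x)$. From $\Omega(\hat\xi,\xi)=0$ we get
$\Omega(\xi,\xi)=-E^\tr\Omega(x,\xi)$. Then $\Omega(\hat x,\hat x)=0$ reads
$G^\tr=-\Lambda G$. It follows that $G=\Lambda G\Lambda=\Lambda^kG\Lambda^k$ for all $k$.
Since $\Lambda^kE\to0$, we have $GE=0$. So $GG^\tr=GE\,\Omega(\xi,x)=0$, and
$\Omega(x,\hat x)=0$.

Now put $H=B_2\Omega(u,x)$. As $\dot x=Ax+\gamma^{-2}W\hat x+B_2u$, we have
$H=\Omega(\dot x,x)$, which is skew-symmetric by \eqref{eq:skew}. The entries of $u$ lie
in $\cY$, so $\Omega(u,\hat\xi)=0$ and $\Omega(u,\hat u)=0$. The first identity gives
$\Omega(u,\hat x)=\Omega(u,x)\Lambda$. Since $\hat u=B_2^\tr\hat x+Ru$, the second gives
$\Omega(u,x)\Lambda B_2=0$. Therefore $H\Lambda H^\tr=-H\Lambda H=0$, and $H=0$. As $B_2$
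has full column rank, $\Omega(u,x)=0$ and $\Omega(u,\hat x)=0$.

Thus $\Omega$ vanishes on $\spn(x,\hat x,u)$. By Proposition~\ref{prop:structure}, this
space contains $\cU+\spn(\hat x)=\cE$. \qed

\subsection{Proof of Proposition~\ref{prop:depth}}\label{sec:p4}

(1) The state of $\mK$ takes values in its reachable subspace. If
$\rank\mathsf R_i=ip$, the reachable part has $p$ controllability indices, each at least
$i$. By Brunovsk\'y's theorem \cite{brunovsky}, an invertible linear change of the state
and of $y$ turns these signals into $p$ chains $a_0,\dots,a_\kappa$ with $\kappa\ge i$,
in which $a_{k+1}$ is a derivative of $a_k$. For one such chain put
$v=\sum_k\binom\kappa k\lambda^{\kappa-k}a_k$. At each frequency, including $\infty$, we
have $a_k=s^k(s+\lambda)^{-\kappa}v$. The functions $s^k(s+\lambda)^{-\kappa}$,
$0\le k\le\kappa$, form a basis of the polynomials in $\zeta$ of degree at most
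$\kappa$. So the chain spans $\spn(v,Sv,\dots,S^\kappa v)$, which has depth $i$. A sum of
spaces of depth $i$ has depth $i$. The same argument applies to $\cU_\mK$, whose state
equation is given by the pair $(-A_\mK^\tr,-C_\mK^\tr)$.

(2) Consider the $k+2$ spaces
$\{0\}\subseteq\cV\subseteq\cV+S\cV\subseteq\dots\subseteq\cZ$. If $\dim\cZ\le k$, two
consecutive ones coincide. That space is $S$-invariant and equals $\cZ$.

(3) The saturation is the limit of the increasing sequence
\begin{equation}\label{eq:sat}
\cX_0=\cX,\qquad\cX_{i+1}=\cX_i+S(\cX_i\cap\cD).
\end{equation}
So it suffices to show that $\cZ+\R Sa$ has depth $k$ for each $a\in\cZ$. Write
$a=\sum_{i=0}^kS^iv_i$ with $v_i\in\cV$. Then $\cZ+\R Sa=\cZ+\R S^{k+1}v_k$. This is the
space of depth $k$ generated by $\cV+\R Sv_k$.

(4) Put $\cX_+=\cX+S\cX+\dots+S^n\cX$. Since $\cX$ has codimension at most $n$ in $\cE$,
the sequence \eqref{eq:sat} is constant from $i=n$ on. Hence $\cX^*\subseteq\cX_+$. By
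\eqref{eq:span}, $\cX^*=\cX+(\cX^*\cap\cD)$, so $S\cX^*\subseteq S\cX+\cX^*$. By
induction,
\[
S^i\cX^*\subseteq\cX^*+S\cX+\dots+S^i\cX\subseteq\cX_+\qquad(0\le i\le n).
\]
Write $\cZ=\sum_{i=0}^nS^{-i}\cV'$ with $\cV'=S^n\cV$. Then $\cZ\perp\cX$ means
$\cV'\perp\cX_+$. Therefore $\cV'\perp S^i\cX^*$ for $0\le i\le n$, which means
$\cZ\perp\cX^*$.

(5) Let $p=1$ and $\cD'=\spn(\lambda\xi+\dot\xi)$. Then $\cD'\subseteq\cY\cap\cD$ and
$S\cD'\subseteq\cY$. Since $\lambda I+A_0$ is invertible, $\cY=\cD'+\R y$. By
\eqref{eq:span}, $\cY\cap\cD$ has codimension $\ell\ge1$ in $\cY$. So
$\cY\cap\cD=\cD'$, and $\cY^*=\cY$. For $m=1$, argue in the same way with
$\spn(\lambda\hat\xi+\dot{\hat\xi})$ and $\lambda I-A_0^\tr$. \qed

\subsection{Proof of Theorem~\ref{thm:siso}}

Let $\mK$ be a local minimum. Similarity transformations preserve local minimality. So
do sufficiently small perturbations that keep the transfer function of the controller.
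Choose coordinates in which
\[
A_\mK=\begin{bmatrix}A_1&0\\A_3&A_2\end{bmatrix},\qquad
B_\mK=\begin{bmatrix}b_1\\b_2\end{bmatrix},\qquad
C_\mK=\begin{bmatrix}c_1&0\end{bmatrix},
\]
with $(c_1,A_1)$ observable. The transfer function does not depend on $A_2,A_3,b_2$.
Perturb $A_2$ so that its eigenvalues are simple and distinct from those of $A_1$.
Remove $A_3$ by a similarity transformation. Then perturb $b_2$ so that $(A_2,b_2)$ is
controllable. The result is a local minimum with the same cost, and it has
$r_c=r+(q-r_o)$. Condition (c) of Theorem~\ref{thm:main} holds because $q\ge n$. \qed

\subsection{Proof of Theorem~\ref{thm:mimo}}

Given a policy in $\cC_n$, add decoupled states as follows. Put first $np$ states that
are driven by $y$ and do not affect $u$, in block companion form for $(s+1)^nI_p$, so
that $M_c=I$. Put last $nm$ states that affect $u$ and are not driven, in the transposed
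form for $(s+1)^nI_m$, so that $M_o=I$. Fill any remaining positions with isolated
stable states. The new policy lies in $\cC_q$, has the same transfer function, and has
$\rho=0$. Since $J^\star$ is attained in $\cC_n$ and $F\ge J$, we get $\min F=J^\star$.

Now let $0\in\partial F(\mK)=\partial J(\mK)+\nabla\rho(\mK)$. Subgradients of $J$ are orthogonal to the
similarity orbit, so $\nabla\rho(\mK)$ is too. The change of coordinates
$\diag(X_1,I,X_2)$, with blocks $X_1,X_2$ of sizes $np$ and $nm$, sends $(M_c,M_o)$ to
$(X_1M_c,M_oX_2^{-1})$. It therefore moves the two invertible matrices independently
and in every direction. So each of them is a critical point of
\[
\phi(M)=\|M-M^{-\tr}\|_F^2=\|M\|_F^2+\|M^{-1}\|_F^2-\text{const}.
\]
The equation $\nabla\phi(M)=0$ is equivalent to $(M^\tr M)^2=I$. Hence $M_c$ and $M_o$
are orthogonal, $\rho(\mK)=0$, and $\nabla\rho(\mK)=0$. It follows that
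$0\in\partial J(\mK)$. Invertibility of $M_c$ and $M_o$ implies condition (a) of
Theorem~\ref{thm:main}, so $J(\mK)=J^\star$. \qed

\subsection{Proofs of Corollaries~\ref{cor:canonical} and \ref{cor:flow}}

For $m=1$, an observable policy of order $n$ is carried to observer canonical form by a
unique similarity transformation, which depends smoothly on the policy. So the
directions within the canonical form, together with the directions along the orbit, span
the whole policy space. By Lemma~\ref{lem:clarke}, stationarity in $(\nu,d)$ provides a
subgradient in $\partial J(\mK)$ that is orthogonal to the former. It is also orthogonal
to the latter, so it is zero. Condition (b) of Theorem~\ref{thm:main} now proves
Corollary~\ref{cor:canonical}.

For Corollary~\ref{cor:flow}, realize the given policy in observer canonical form,
multiplying its numerator and denominator by a Hurwitz polynomial if necessary. Rescale
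the states so that the nonzero entry of $C_\mK$ and the superdiagonal entries of $A_\mK$
are $\tau\sqrt n,\tau\sqrt{n-1},\dots,\tau$. The other entries stay bounded as
$\tau\to\infty$, so $\mathsf B=\tau^2I+O(\tau)\succ0$ for large $\tau$.

Along the flow, $\dot\mK$ is orthogonal to the similarity orbit. This says
\[
A_\mK\dot A_\mK^\tr-\dot A_\mK^\tr A_\mK+B_\mK\dot B_\mK^\tr-\dot C_\mK^\tr C_\mK=0 .
\]
Adding the transpose shows that $\mathsf B$ is constant. This is the same kind of
conservation law as in linear networks \cite{du}. Next, $\mathsf B\succ0$ implies
observability. Indeed, if $\Pi$ is the orthogonal projection on the unobservable
subspace, then $C_\mK\Pi=0$ and $A_\mK\Pi=\Pi A_\mK\Pi$, so
\[
\Tr(\Pi\mathsf B)=-\|\Pi B_\mK\|_F^2+\|\Pi A_\mK\Pi\|_F^2-\|\Pi A_\mK\|_F^2\le0 .
\]

Since $J$ is subdifferentially regular, $\frac{d}{dt}J(\mK(t))=-\|\dot\mK(t)\|_F^2$ for
almost all $t$ \cite[Sec.~5]{davis}. Hence there are times $t_k\to\infty$ with
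$\dot\mK(t_k)\to0$ and $\mK(t_k)\to\bar\mK\in\cC_n$. The graph of $\partial J$ is closed,
so $\bar\mK$ is stationary. It is observable because $\mathsf B(\bar\mK)\succ0$. By
Theorem~\ref{thm:main}, $J(\bar\mK)=J^\star$, and $J(\mK(t))$ decreases to this value.
\qed

\section{An Exceptional Plant}\label{sec:example}

The following elementary example shows that ``generic'' cannot be replaced by
``regular'' in our theorems. Let $m=p=1$, and let $\mK$ be any realization of the zero
controller with $A_\mK$ Hurwitz. Choose $\omega_1>0$ so small that, for all $\mK'$ near
$\mK$, the phase of $\det(j\omega I-A_{\mK'})$ varies by less than $\pi/8$ on
$[0,\omega_1]$. Choose $0<a_1\ll a_2\ll\omega_1$ so that the phase of
\[
\mathbf G(s)=\Big(\frac{s+a_2}{s+a_1}\Big)^3
\]
rises by more than $5\pi/4$ between $\sqrt{a_1a_2}$ and $\omega_1$.

Let $\dot x=Ax+b\,w_1$ be the state equation of a minimal realization of $\mathbf G$.
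For small $\epsilon>0$, let $\mathbf H$ be the stable minimum-phase function with
$\mathbf H(\infty)=1$ and
$|\mathbf H(j\omega)|^2+\epsilon^2|(j\omega I-A)^{-1}b|^2=1$. It has denominator
$(s+a_1)^3$, so it can be realized with the same state $x$. It tends to $1$ uniformly as
$\epsilon\to0$. Consider the plant with $n=3$ given by
\[
y=\mathbf Gw_1+\epsilon w_2,\qquad z=(\mathbf Hw_1+u,\ \epsilon x).
\]
It is regular and belongs to (G). The zero controller has cost $1$, while the cost of
$-1/\mathbf G$ tends to $0$ with $\epsilon$.

Suppose that some $\mK'$ near $\mK$, with transfer function $\mathbf K'$, has cost less
than $1$. The first column of $\bT'$ then shows that
$|\mathbf H+\mathbf K'\mathbf G|<|\mathbf H|$ on the imaginary axis. So
$-\mathbf K'\mathbf G/\mathbf H$ has positive real part on the closed right half-plane.
The numerator of $\mathbf K'$ is therefore Hurwitz, and its phase is nondecreasing. For
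small $\epsilon$, the phase of $\mathbf K'\mathbf G/\mathbf H$ then rises by more than
$\pi$ between $\sqrt{a_1a_2}$ and $\omega_1$, which is impossible. Hence $\mK$ is a
local minimum that is not globally optimal. Since the realization of zero was arbitrary,
it can be chosen to meet the hypotheses on the policy in any of the three theorems.

\section{Conclusions}\label{sec:conclusion}

For almost every four-block plant, stationarity together with a rank condition on the
controller alone implies global optimality in $\mathcal H_\infty$ output-feedback
control. Single-loop problems therefore have no spurious local minima, and problems of
any dimensions have no spurious stationary points after a regularization that does not
use the plant.

These are results on the landscape. They give no convergence rate, and they do not
prevent iterates from diverging or from approaching the boundary of the domain. We make
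no claim about unregularized multivariable problems at policies that violate the
conditions of Theorem~\ref{thm:main}, and we do not settle the measure-zero conjecture of
\cite{source}. Natural next steps are to find the least order at which
Theorem~\ref{thm:mimo} holds, and to bound the subgradients from below in terms of the
size of a random perturbation of the weights.

\section*{Appendix: Attainment of the Optimal Cost}

Existence of optimal controllers is classical \cite{glover}. We include a short argument
for regular plants with $\cC_n\ne\emptyset$. The Youla parameterization \cite{zhou} gives
$\bT=\bT_1+\bT_2\mathbf F\bT_3$ with $\mathbf F$ stable. By regularity, $\bT_2$ has full
column rank and $\bT_3$ has full row rank on the imaginary axis, including infinity. A
minimizing sequence in $\cC_n$ therefore has Youla parameters bounded in
$\mathcal H_\infty$. By Montel's theorem, a subsequence converges locally uniformly in
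the right half-plane to a bounded function $\mathbf F$, and
$\|\bT_1+\bT_2\mathbf F\bT_3\|_\infty\le J^\star$.

The map from $u$ to $y$ is strictly proper. So the corresponding controllers converge
uniformly on a disc centered at a large real point. The block Hankel matrices of their
Taylor coefficients have rank at most $n$, and so does that of the limit. By Kronecker's
theorem, the limit is rational of McMillan degree at most $n$. Then $\mathbf F$ is
rational and bounded, so the limit is a proper stabilizing controller with cost
$J^\star$. Adding isolated stable states places it in $\cC_n$.

\end{document}
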